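\documentclass[10pt,aps,pra,twocolumn]{revtex4-1}
\usepackage{braket,amsmath,amssymb}
\usepackage[margin=0.75in]{geometry}

\begin{document}

\title{Near-complete linear optical Bell-state measurement with lossy auxiliary photons and inefficient detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auxiliary photons can raise the success rate of a linear optical Bell-state measurement above 50\%, but they can also be lost. Wein \emph{et al.} [Phys. Rev. A \textbf{94}, 032332 (2016)] found that Grice's 75\% scheme outperforms a single beam splitter only when the product $\eta$ of auxiliary transmission and detector efficiency exceeds $0.82$. We show that classical feed-forward lowers this break-even point to $1/3$. Moreover, for every $\eta>1/2$, the success rate per surviving input pair can be brought arbitrarily close to 100\%. Both results hold for unencoded input photons and non-number-resolving detectors. Without dark counts, the fidelity is exactly one at any input loss. The schemes entangle the auxiliary photons with a photonic register, which certifies the input photons without requiring that all auxiliary photons be counted. Smaller versions with two and three auxiliary photons reach break-even points of $0.71$ and $0.62$. We prove that near-complete measurement is impossible without feed-forward for any $\eta<1$, and that the value $1/2$ is optimal among analyzers whose feed-forward acts only on auxiliary light. Finally, we show that the auxiliary states can be heralded from inefficient single-photon sources without changing these thresholds. All results are analytic.
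\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Teleportation \cite{bennett}, entanglement swapping \cite{zukowski}, and quantum repeaters \cite{sangouard} all rely on the Bell-state measurement (BSM). A single beam splitter identifies two of the four Bell states \cite{braunstein}, and no passive interferometer with vacuum auxiliary modes does better \cite{calsamiglia}. Grice \cite{grice} and Ewert and van Loock \cite{ewert} showed that auxiliary photons raise the success rate to 75\%, and toward 100\% for large entangled states. Enhanced measurements of this kind have since been demonstrated \cite{bayerbach,hauser} and used for entanglement swapping \cite{swapping}. Reference~\cite{bianchi} reviews the field.

Loss quickly removes this advantage. In a repeater, most input photons never arrive, and the analyzer must not mistake an auxiliary photon for a missing input photon. The usual safeguard is to accept a result only if the full photon count is observed. Wein \emph{et al.} \cite{wein} showed that Grice's scheme then beats the single beam splitter only if
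\begin{equation}
\label{eq:wein}
\eta\equiv\eta_a\eta_d>\sqrt{2/3}\simeq0.82,
\end{equation}
where $\eta_a$ is the auxiliary transmission and $\eta_d$ is the detector efficiency. The corresponding value in Ref.~\cite{ewert} is $0.86$, and the larger schemes of Ref.~\cite{grice} need still higher efficiencies under this safeguard. Later theoretical work has concentrated on lossless success rates \cite{olivo,yamazaki,kumar}. We know of no published scheme that improves on Eq.~(\ref{eq:wein}) when the auxiliary loss is unheralded and input loss must be detected.

Several standard tools do not settle the matter. Near-deterministic teleportation \cite{klm} can herald an input photon \cite{pitkanen}, but it also does so from a total photon count. Logical BSMs tolerate substantial loss \cite{hilaire,reiss}, but their inputs must already be encoded in many photons. Nor can linear optics increase the efficiency of the auxiliary photons beforehand \cite{berry}.

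Here we replace the total photon count by a local test. We spread the input over many modes, mix each with a weakly occupied auxiliary mode, and keep a coherent record of the auxiliary occupations in a photonic register. A click at a position where the register shows no auxiliary photon must come from the input, however many photons were lost elsewhere. By choosing the register measurement after seeing the clicks, we verify that two such positions exist and learn only the Bell state. This gives an advantage for all $\eta>1/3$ and a near-complete measurement for all $\eta>1/2$.

Several ingredients are borrowed. Spreading a state over many quantum scissors \cite{pegg} was used for teleportation by Andersen and Ralph \cite{andersen}. One of our registers uses the parity code \cite{ralph}, and the tolerance of encoded qubits to 50\% loss is known from Ref.~\cite{varnava06}. The new element is the loss-tolerant interface between such a register and two unencoded photons that may be absent. Its price is one or two rounds of classical feed-forward, which the schemes compared in Ref.~\cite{wein} do not use.

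Section~\ref{sec:back} sets out the existing schemes and the loss model, and section~\ref{sec:meth} describes our constructions. Section~\ref{sec:results} has three parts, which derive the success rates, prove upper bounds, and treat the preparation of the auxiliary states. Section~\ref{sec:conc} concludes.

\section{Background and definitions}
\label{sec:back}

\subsection{Bell-state measurement schemes}
\label{ssec:schemes}

We write $\hat a$ and $\hat b$ for the two qubit modes and use a subscript for the spatial mode. The Bell states are
\begin{equation}
\begin{aligned}
\ket{\psi^\pm}&=\tfrac{1}{\sqrt2}(\hat a_1^\dagger\hat b_2^\dagger\pm\hat b_1^\dagger\hat a_2^\dagger)\ket0,\\
\ket{\phi^\pm}&=\tfrac{1}{\sqrt2}(\hat a_1^\dagger\hat a_2^\dagger\pm\hat b_1^\dagger\hat b_2^\dagger)\ket0 .
\end{aligned}
\end{equation}
We also need three two-photon states of one spatial mode,
\begin{equation}
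\ket{t_0}=\hat a^\dagger\hat b^\dagger\ket0,\qquad
\ket{t_\pm}=\tfrac12(\hat a^{\dagger2}\pm\hat b^{\dagger2})\ket0 .
\end{equation}
The standard scheme applies $\hat a^\dagger_{1,2}\to(\hat a_3^\dagger\pm\hat a_4^\dagger)/\sqrt2$, and likewise for $\hat b$. This gives
\begin{equation}
\label{eq:bs}
\begin{aligned}
\ket{\psi^-}&\to\tfrac1{\sqrt2}(\hat b_3^\dagger\hat a_4^\dagger-\hat a_3^\dagger\hat b_4^\dagger)\ket0,\\
\ket{\psi^+}&\to\tfrac1{\sqrt2}(\ket{t_0}_3-\ket{t_0}_4),\\
\ket{\phi^\pm}&\to\tfrac1{\sqrt2}(\ket{t_\pm}_3-\ket{t_\pm}_4),
\end{aligned}
\end{equation}
so direct detection identifies $\ket{\psi^\pm}$.

We use one result of Ewert and van Loock \cite{ewert}. Suppose that a spatial mode in one of the states $\ket{t_0},\ket{t_\pm}$ is mixed on a balanced beam splitter with an auxiliary $\ket{t_+}$, which can be made from two single photons. Counting the four photons then identifies $\ket{t_0}$ with certainty and each of $\ket{t_\pm}$ with probability $1/2$, without errors.

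\subsection{Detectors and feed-forward}

An analyzer consists of finitely many modes, an auxiliary state of bounded photon number, passive linear optics, and detectors. These are either photon-number-resolving detectors (PNRDs) or binary detectors (BDs), and they resolve the qubit modes. Photons are indistinguishable, and switches and delays are taken to be lossless.

A \emph{static} analyzer uses no feed-forward. An analyzer has a \emph{fixed front end} if a fixed interferometer delivers all of the input light to a fixed set of detectors. Feed-forward then only affects how the remaining, purely auxiliary, modes are measured. Every static analyzer has a fixed front end.

\subsection{Photon loss channels}

We adopt the model of Ref.~\cite{wein}. Every input mode has transmission $\eta_i$, every auxiliary mode has transmission $\eta_a$, and every detector has efficiency $\eta_d$ and dark count probability $\xi$. None of the losses is heralded, and register photons suffer the same loss as all other auxiliary photons. We set $\xi=0$ except in section~\ref{sssec:dark}.

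Equal loss on all modes commutes with every passive interferometer. On each feed-forward branch we can therefore move the detector loss to the beginning of the apparatus. From now on the detectors are ideal, the input transmission is $\eta_i\eta_d$, and the auxiliary transmission is $\eta=\eta_a\eta_d>0$. We call the surviving input photons \emph{signal} photons.

\section{Methods}
\label{sec:meth}

\subsection{Scheme quality}

Let $p_t$ and $p_f$ be the true-positive and false-positive rates for a uniformly random Bell state, so that the fidelity is $f=p_t/(p_t+p_f)$ \cite{wein}. We call an analyzer \emph{faithful} if it never accepts with fewer than two signal photons and never reports the wrong Bell state. For $0<\eta_i<1$ this is the condition $f=1$. The measurement operator of an accepted result is then proportional to a Bell-state projector, as entanglement swapping requires.

For a faithful analyzer,
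\begin{equation}
p_t=\eta_i^2\eta_d^2\,p,
\end{equation}
where the \emph{success rate} $p\le1$ is conditioned on two signal photons and depends on the efficiencies only through $\eta$. The standard scheme has $p=1/2$, and Grice's scheme has $p=3\eta^2/4$ \cite{wein}. The \emph{break-even point} of a scheme is the value of $\eta$ above which $p>1/2$.

\subsection{Gating the auxiliary stage}
\label{ssec:gate}

Our first step is to avoid auxiliary photons in most of the cases that the standard scheme already resolves. After the beam splitter of Eq.~(\ref{eq:bs}), we detect output 4 first. If anything clicks, we detect output 3 directly and apply the standard rule. This faithfully identifies all of $\ket{\psi^-}$ and half of $\ket{\psi^+}$, which contributes $3/8$ to $p$.

If nothing clicks, we switch output 3 into a second stage. With two signal photons this happens with probability $3/8$, and the state is equally likely to be $\ket{t_0}$, $\ket{t_+}$, or $\ket{t_-}$. Suppose that the second stage identifies these states without error, with average probability $r$, and never accepts fewer than two signal photons. The whole analyzer is then faithful, with
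\begin{equation}
\label{eq:gate}
p=\tfrac38(1+r).
\end{equation}
It beats the standard scheme as soon as $r>1/3$.

\subsection{Locating signal photons with a register}
\label{ssec:register}

The register scheme acts on $G$ spatial modes. For $G=2$ these are the inputs 1 and 2. For $G=1$ the scheme is the second stage of a gated analyzer.

We split each of the $2G$ qubit modes evenly into $M$ modes, which we call \emph{cells}. A cell has type $a$ or $b$ according to its origin. In cell $s$, the signal mode $\hat x_s$ meets an auxiliary mode $\hat z_s$ on a beam splitter,
\begin{equation}
\label{eq:cell}
\hat x_s^\dagger\to\frac{\hat d_{s+}^\dagger-\hat d_{s-}^\dagger}{\sqrt2},\qquad
\hat z_s^\dagger\to\frac{\hat d_{s+}^\dagger+\hat d_{s-}^\dagger}{\sqrt2},
\end{equation}
with a BD on each output. The cell \emph{clicks} if either BD does. When only one BD clicks, its label $\pm$ is the \emph{sign} of the cell.

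Let $m\in\{0,1\}^{2GM}$ list the occupations of the modes $\hat z_s$, and let $|m|$ be their sum. For a parameter $0<q<1$, the auxiliary state is
\begin{equation}
\label{eq:aux}
\ket\chi=\sum_m\sqrt{q^{|m|}(1-q)^{2GM-|m|}}\,\ket m\ket{y(m)}.
\end{equation}
The register string $y(m)$ has $K=2GM+GM^2+1$ bits. It contains every $m_s$, the parity $m_s\oplus m_{s'}$ for every $a$-cell $s$ and $b$-cell $s'$ of the same spatial mode, and the total parity $\pi$ of $m$ on all $a$-cells. The analyzer works as follows.
\begin{enumerate}
\item Record the clicks. Suppose that $n_a$ cells of type $a$ and $n_b$ cells of type $b$ click in a given spatial mode. Using a fixed order of the cells, match the $j$th of the former with the $j$th of the latter for each $j\le\min(n_a,n_b)$.
\item Read the following register qubits in the $Z$ basis: the parity of each matched pair, $m_s$ for each unmatched cell (clicked or not), and $\pi$. Read all other register qubits in the $X$ basis.
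\item Accept if every readout succeeds and exactly two matched pairs have odd parity.
\end{enumerate}
The only feed-forward is the choice of bases in step 2.

\subsection{Register encodings}
\label{ssec:codes}

We use two encodings of the register. The \emph{one-photon register} is a single photon in $2^K$ modes labeled by bit strings. A Hadamard gate on one register qubit is a layer of balanced beam splitters, so step 2 needs only a switchable interferometer and BDs. The readout succeeds when the photon survives, which has probability $\eta$.

The \emph{coded register} stores each qubit in a parity code \cite{ralph} with $2^n$ blocks of $n$ dual-rail photons,
\begin{equation}
\ket{\pm}_L=\left[\left(\ket a^{\otimes n}\pm\ket b^{\otimes n}\right)/\sqrt2\right]^{\otimes 2^n}.
\end{equation}
To read $Z$, we measure every photon in the basis $\ket a,\ket b$. The result is the parity of the number of $b$ blocks, so one survivor per block suffices. To read $X$, we measure every photon in the basis $\ket a\pm\ket b$. The result is the product of the signs in any intact block.

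We may imagine that the lost photons are measured in the same basis as the others. Each full outcome then overlaps at most one logical basis state, and in a successful readout the survivors determine which. A successful readout is therefore an ideal logical measurement. Failure depends only on which photons are lost, and it is always noticed. Its probability is at most $2^n(1-\eta)^n$ for $Z$ and $(1-\eta^n)^{2^n}$ for $X$. For any choice of bases, step 2 thus fails with probability at most
\begin{equation}
\label{eq:codefail}
K\left[(2-2\eta)^n+e^{-(2\eta)^n}\right].
\end{equation}

\section{Results}
\label{sec:results}

\subsection{Scheme efficiency and fidelity}
\label{ssec:rates}

TABLE~\ref{tab:rates} summarizes the success rates, and its last two rows are our main result. For every $0<\delta<1$ there are faithful analyzers, using only BDs, with
\begin{align}
p&\ge1-2\delta &&\text{for }\eta>1/2,\label{eq:main1}\\
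p&\ge\tfrac38\left[1+(1-\delta)\eta\right]&&\text{for }\eta>0.\label{eq:main2}
\end{align}
The first has a fixed front end and, at fixed $\eta$, a size polynomial in $1/\delta$. The second beats the standard scheme for any $\eta>1/3$ once $\delta$ is small enough. We begin with the two small schemes in the table.

\begin{table*}
\caption{Success rates $p=p_t/(\eta_i\eta_d)^2$ at unit fidelity, with $\eta=\eta_a\eta_d$ and $\xi=0$. The first three rows are earlier results. An arrow marks a value that is approached as the analyzer grows.}
\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Scheme & Auxiliary photons & Detectors & Feed-forward rounds & $p$ & Break-even $\eta$\\ \hline
Standard \cite{braunstein} & 0 & BD & 0 & $1/2$ & --\\
Ewert--van Loock \cite{ewert} & 4 & PNRD & 0 & $\eta^2/2+\eta^4/4$ & $0.856$\\
Grice \cite{grice,wein} & 2 & PNRD & 0 & $3\eta^2/4$ & $0.816$\\ \hline
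Gated, no register & 2 & PNRD & 1 & $3/8+\eta^2/4$ & $0.707$\\
Gated, small register & 3 & BD & 2 & $\to(3+\eta+\eta^2)/8$ & $\to0.618$\\
Coded register & many & BD & 1 & $\to1$ for $\eta>1/2$ & $\to1/2$\\
Gated, one-photon register & many & BD & 2 & $\to3(1+\eta)/8$ & $\to1/3$
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsubsection{Two and three auxiliary photons}

The simplest second stage is the device of Ewert and van Loock from section~\ref{ssec:schemes}, with only four-photon records accepted. It has $r=2\eta^2/3$, so Eq.~(\ref{eq:gate}) gives $p=3/8+\eta^2/4$. Two single photons and a switch thus lower the break-even point to $1/\sqrt2$.

For three photons, we use the cells of Eq.~(\ref{eq:cell}) with $G=1$ and a smaller auxiliary state. Let $e$ run over the $M(M-1)$ pairs of distinct cells of equal type. The auxiliary state is the equal superposition, over $e$, of one photon in each cell of $e$ and one register photon in mode $\ket e$. There are three acceptance rules.

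(i) If the clicked cells are exactly an $a$-pair $e$ and a $b$-pair $e'$, we mix these two register modes and accept the outcomes $\ket e\pm\ket{e'}$. The register term $\ket e$ requires two signal photons in $e'$, and conversely. The amplitude on a signal state $\ket\Psi$ is therefore proportional to $\bra0(\hat a^2\pm\hat b^2)\ket\Psi$, where the sign is the product of the register sign and the four cell signs. This identifies $\ket{t_\pm}$.

(ii) For any other click pattern, we detect the register mode $e$. If one $a$-cell and one $b$-cell have clicked outside $e$, each held a signal photon, and we report $\ket{t_0}$.

(iii) If the register photon is lost, we report $\ket{t_0}$ when three cells of one type and one of the other have clicked. All four photons are then present, and the auxiliary pair contributes an even number to each type.

For $\ket{t_\pm}$, rule (i) applies when the signal photons enter distinct cells, the auxiliary pair has the opposite type, and all three auxiliary photons survive. This has probability $(1-1/M)\eta^3/2$. For $\ket{t_0}$, the signal avoids $e$ with probability $1-2/M$, and rule (ii) or (iii) then applies with probability $\eta+(1-\eta)\eta^2$. Averaging over the three states gives
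\begin{equation}
r\ge\tfrac13(1-2/M)(\eta+\eta^2).
\end{equation}
The break-even point is at most $2/3$ for $M=20$, and it tends to $(\sqrt5-1)/2\simeq0.618$ as $M$ grows.

\subsubsection{Fidelity of the register scheme}
\label{sssec:fid}

We now show that the scheme of section~\ref{ssec:register} is faithful for all $M$, $q$, and $\eta$. Counting the photons in the loss modes changes no observed probability. We may therefore condition on the set $L$ of cells whose auxiliary photon was lost. Fix $L$ and an accepted record, and expand the state in $m$ and in the cells occupied by the signal.

In every contributing term, each of the two odd pairs contains a cell that clicked although $m_s=0$. We call this cell a \emph{hole}. A hole must contain a signal photon, so the record has zero amplitude with fewer than two signal photons.

With two signal photons, no cell other than the holes contains one. Every other cell therefore has $m_s=1$ if it clicked or belongs to $L$, and $m_s=0$ otherwise. Each clicked cell contains exactly one photon, so BDs lose no information. A contributing term is thus fixed by the types of its two holes.

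The value of $\pi$ reveals whether these two types are equal. Indeed, $m_s$ has been read on all unmatched cells, and it equals one on both cells of every even pair. Two terms remain, with hole types $aa$ and $bb$, or $ab$ and $ba$. Their strings $m$ and $m'$ differ exactly on the four cells of the odd pairs.

Since $|m|=|m'|$ and $L$ is the same, the two terms receive equal factors from Eq.~(\ref{eq:aux}) and from the loss. The map $y$ is linear modulo 2, so their register strings differ by $y(m\oplus m')$. This string is known from the record, and it vanishes on every qubit read in $Z$. The $X$ readouts and Eq.~(\ref{eq:cell}) then contribute only a relative sign. That sign is the product of the four cell signs and of the $X$ outcomes on the support of $y(m\oplus m')$. In particular, it does not depend on $L$.

Let the odd pairs belong to spatial modes $i$ and $j$. For two distinct $a$-cells $s$ and $t$ of these modes, we have $\bra0\hat x_s\hat x_t\ket\Psi=\bra0\hat a_i\hat a_j\ket\Psi/M$, and similarly for the other types. The amplitude of the record is therefore proportional to one of
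\begin{equation}
\label{eq:effects}
\bra0(\hat a_i\hat a_j\pm\hat b_i\hat b_j)\ket\Psi,\quad
\bra0(\hat a_i\hat b_j\pm\hat b_i\hat a_j)\ket\Psi,
\end{equation}
and the record determines which one. For $G=2$, only $i\ne j$ can occur, and these are the four Bell projections. For $G=1$, they are the projections onto $\ket{t_\pm}$ and $\ket{t_0}$, while the fourth vanishes. This proves faithfulness.

\subsubsection{Success rate of the register scheme}
\label{sssec:rate}

Let $A_G$ be the acceptance probability for two signal photons and an ideal register readout. Acceptance depends only on the photon numbers in the cells and on $Z$ values, so we can compute it with classical statistics. Given their types, the signal photons choose their cells $s$ and $t$ uniformly and independently. Each cell independently contains a surviving auxiliary photon with probability $\lambda=q\eta$.

We accept exactly when $m_s=m_t=0$ and the cells $s,t$ lie in different matched pairs. For $s\neq t$ and a set $T$ containing both, the probability that the signal occupies $(s,t)$, that $m_s=m_t=0$, and that the clicked set is $T$ equals
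\begin{equation}
\frac{(1-q)^2}{\bar n^2}\,\lambda^{|T|}(1-\lambda)^{2GM-|T|},\qquad \bar n=M\lambda .
\end{equation}
For $G=1$, a set $T$ with $k$ matched pairs admits $k(k-1)$ accepted choices of $(s,t)$, whatever the signal types. For $G=2$, with $k_1$ and $k_2$ pairs in the two spatial modes, it admits $k_1k_2$. Summing over $T$ gives the exact expressions
\begin{equation}
A_1=(1-q)^2\frac{\langle k(k-1)\rangle}{\bar n^2},\quad
A_2=(1-q)^2\frac{\langle k\rangle^2}{\bar n^2}.
\end{equation}
Here $k=\min(n_a,n_b)$, and $n_a,n_b$ are independent binomial variables with parameters $M$ and $\lambda$.

We have $2k=n_a+n_b-|n_a-n_b|$ and $\langle(n_a-n_b)^2\rangle\le2\bar n$. Hence $\bar n-\sqrt{\bar n/2}\le\langle k\rangle\le\bar n$, which gives $\langle k\rangle^2\ge\bar n^2-\bar n\sqrt{2\bar n}$. Also $\langle k(k-1)\rangle\ge\langle k\rangle^2-\bar n$. For both values of $G$ it follows that
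\begin{equation}
\label{eq:A}
A_G\ge1-2q-\sqrt{2/\bar n}-1/\bar n .
\end{equation}
Auxiliary loss enters only through $\bar n=Mq\eta$, so it can be compensated by adding cells. The choice
\begin{equation}
\label{eq:params}
q=\delta/4,\qquad M=\lceil72/(\eta\delta^3)\rceil
\end{equation}
gives $\bar n\ge18/\delta^2$, and hence $A_G\ge1-\delta$.

Taking $G=1$ with the one-photon register gives $r=\eta A_1$. Equation~(\ref{eq:gate}) then proves Eq.~(\ref{eq:main2}).

Now take $G=2$ with the coded register. For $\eta>1/2$, expression~(\ref{eq:codefail}) falls below $\delta$ for some $n=O(\log(K/\delta))$. Then $p\ge(1-\delta)^2$, which proves Eq.~(\ref{eq:main1}). The register has $Kn2^n$ photons, a polynomial in $1/\delta$ whose degree depends on $\eta$. In this analyzer only register photons pass through switches or delays, so losses in those components can be included in $\eta_a$.

\subsubsection{Dark counts}
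\label{sssec:dark}

In a faithful analyzer, every false positive needs at least one dark count. With $N_D$ detectors we therefore have $p_f\le N_D\xi$ and $p_t\ge(1-\xi)^{N_D}\eta_i^2\eta_d^2p$, so that
\begin{equation}
1-f\le\frac{N_D\,\xi}{(1-\xi)^{N_D}\eta_i^2\eta_d^2\,p}.
\end{equation}
Each of our analyzers thus keeps its advantage, with fidelity near one, when $\xi$ is small enough. For large analyzers this condition is severe, as it is for the detector arrays of Ref.~\cite{wein}. We do not claim the limits in TABLE~\ref{tab:rates} at a fixed $\xi>0$.

\subsection{Limits on the success rate}
\label{ssec:limits}

In this section we show which resources Eq.~(\ref{eq:main1}) requires. Every faithful analyzer in the indicated class satisfies
\begin{align}
p&\le\tfrac12&&\text{(no auxiliary photons)},\label{eq:lim0}\\
p&\le1-\tfrac12(1-\eta)^2&&\text{(static)},\label{eq:lim1}\\
p&\le\tfrac{255}{256}&&\text{(fixed front end, $\eta\le\tfrac12$)}.\label{eq:lim2}
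\end{align}
The last two bounds hold for auxiliary states of any size. Equation~(\ref{eq:lim0}) is the bound of Ref.~\cite{calsamiglia} with feed-forward allowed. We include it to confirm that feed-forward does not move the benchmark.

We may assume that every output is counted by a PNRD, since the acceptance rule can ignore information. Write $(\hat c_1,\dots,\hat c_4)=(\hat a_1,\hat b_1,\hat a_2,\hat b_2)$. An output mode has the form
\begin{equation}
\hat d_k=\sum_{j=1}^4v_{kj}\hat c_j+\hat\alpha_k,\qquad \vec v_k=(\vec g_k,\vec h_k),
\end{equation}
where $\hat\alpha_k$ is linear in the auxiliary and vacuum modes. The vectors $\vec g_k,\vec h_k\in\mathbb C^2$ refer to spatial modes 1 and 2.

The amplitudes of an outcome on the four two-qubit basis states form a $2\times2$ matrix $\Lambda$. Its probability for a random Bell state is $\|\Lambda\|_2^2/4$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. If only one Bell state can produce the outcome, then $\Lambda$ is a multiple of a unitary, so $\|\Lambda\|_2^2=2|\det\Lambda|$. If in addition $\Lambda=\vec g_k\vec h_l^{\,\mathrm T}+\vec g_l\vec h_k^{\,\mathrm T}$, then
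\begin{equation}
\label{eq:det}
\begin{aligned}
\|\Lambda\|_2^2&=2|\det(\vec g_k,\vec g_l)\det(\vec h_k,\vec h_l)|\\
&\le|\det(\vec g_k,\vec g_l)|^2+|\det(\vec h_k,\vec h_l)|^2 .
\end{aligned}
\end{equation}

\subsubsection{No auxiliary photons}

A feed-forward strategy is a decision tree, each branch of which counts an orthonormal set of modes. Two counts in one mode give a matrix $\Lambda$ of rank at most one, which cannot identify a Bell state. Single counts in modes $k$ and $l$ give the matrix in Eq.~(\ref{eq:det}). Now send two \emph{fermions}, in modes $\hat a_1$ and $\hat b_1$, through the same tree. That outcome then has probability $|\det(\vec g_k,\vec g_l)|^2$, so these numbers sum to one over the tree. The same holds for $\vec h$. Equation~(\ref{eq:det}) therefore gives $p\le(1+1)/4$.

\subsubsection{Static analyzers}

Let $0<\eta<1$. The counts are insensitive to coherences between different auxiliary photon numbers, and a rule that is faithful for a mixture is faithful for each component. It therefore suffices to treat a pure auxiliary state $\ket\chi$ with $N$ photons.

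Send the input through transmission $\eta$ as well, so that the acceptance probability is $\eta^2p$. The loss is now uniform and can be applied after detection. In this picture, a lossless experiment produces a randomly ordered list $(k_1,\dots,k_{N+2})$ of detector labels. Each entry is then erased independently with probability $1-\eta$. For positions $i\ne j$ in the list, define
\begin{equation}
\gamma_{ij}=\bra0\prod_{l\ne i,j}\hat\alpha_{k_l}\ket\chi,\qquad
\vec u_i=\sum_{j\ne i}\gamma_{ij}\vec v_{k_j}.
\end{equation}
The amplitude matrix of the list is
\begin{equation}
\label{eq:list}
\Lambda=\frac1{\sqrt{(N+2)!}}\sum_i\vec g_{k_i}\Big(\sum_{j\ne i}\gamma_{ij}\vec h_{k_j}\Big)^{\mathrm T}.
\end{equation}

Consider a list of nonzero probability that is accepted after some erasures. Faithfulness has three consequences. First, only one Bell state can produce the list, so $\Lambda$ has rank two. Second, no position with $\vec u_i\ne0$ is among those erased. Otherwise a one-photon input could produce the list without entry $i$, and hence the same accepted counts. Third, if $\gamma_{ij}\neq0$, positions $i$ and $j$ are not both erased. Otherwise a vacuum input could produce the accepted counts.

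By Eq.~(\ref{eq:list}), at least two of the $\vec u_i$ are nonzero. If three are nonzero, the list is accepted with probability at most $\eta^3$. Suppose instead that exactly two are nonzero, say $\vec u_1$ and $\vec u_2$. Rank two then forces $\vec v_{k_1}$ and $\vec v_{k_2}$ to be linearly independent. If $\gamma_{ij}\ne0$ for some $i,j>2$, the acceptance probability is at most
\begin{equation}
\label{eq:nonsimple}
\eta^2[1-(1-\eta)^2],
\end{equation}
a bound that also covers the case $\eta^3$. Otherwise, for each $i>2$ we have $0=\vec u_i=\gamma_{i1}\vec v_{k_1}+\gamma_{i2}\vec v_{k_2}$, so $\gamma_{i1}=\gamma_{i2}=0$. Only one pair of positions then has $\gamma_{ij}\neq0$. We call such a list \emph{simple}. It is accepted with probability at most $\eta^2$.

For a simple list, Eq.~(\ref{eq:det}) applies with the extra factor $|\gamma_{12}|^2/(N+2)!$. By unitarity, $|\gamma_{12}|^2$ sums to $N!$ over $k_3,\dots,k_{N+2}$. By the Cauchy--Binet formula, each squared determinant sums to $2$ over $k_1,k_2$. Allowing for every pair of positions, the total probability $P_s$ of simple lists obeys
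\begin{equation}
P_s\le\frac14\binom{N+2}{2}\frac{N!}{(N+2)!}(2+2)=\frac12 .
\end{equation}
Together with Eq.~(\ref{eq:nonsimple}), this gives $p\le1-(1-P_s)(1-\eta)^2$, which proves Eq.~(\ref{eq:lim1}).

\subsubsection{Analyzers with a fixed front end}

Any loss beyond 50\% can be absorbed into the auxiliary state, and we may again take a pure component. So let $\eta=1/2$. Give every mode a \emph{mirror} mode, marked by a prime, and model the auxiliary loss by balanced beam splitters into the mirror modes. Apply the front-end interferometer to the mirror modes too, which changes no observed probability.

The resulting auxiliary state $\ket\Omega$ is a polynomial in the sums $\hat d_k^\dagger+\hat d_k'^\dagger$ acting on the vacuum. It is therefore invariant under the exchange of any output mode with its mirror. It also satisfies $\hat c_j\ket\Omega=\hat c_j'\ket\Omega=0$. Let $B_\mu$ be the quadratic polynomial that creates Bell state $\mu$, and define
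\begin{equation}
\ket{\Psi_\mu}=B_\mu(\hat c^\dagger)\ket\Omega,\quad
\ket{\tilde\Psi_\mu}=B_\mu(\hat c^\dagger+\hat c'^\dagger)\ket\Omega .
\end{equation}
The first vector is the physical state. The second is invariant under all the exchanges.

Let $0\le\hat E_\mu\le1$ be the measurement operator for reporting $\mu$. It acts on the unprimed modes and is block diagonal in the front-end photon counts. Put $\ket{\Phi_\mu}=\hat E_\mu\ket{\Psi_\mu}$. Every term of $\ket{\tilde\Psi_\nu}-\ket{\Psi_\nu}$ has fewer than two signal photons in the analyzer, so faithfulness gives
\begin{equation}
\label{eq:faith}
\hat E_\mu\ket{\tilde\Psi_\nu}=\delta_{\mu\nu}\ket{\Phi_\mu}.
\end{equation}

For a set $J$ of front-end detectors, let $\hat W_J$ exchange every output mode outside $J$ with its mirror. This includes the purely auxiliary outputs. The operators $\hat E_\mu$ and $\hat E_\nu^J=\hat W_J\hat E_\nu\hat W_J$ share only the modes in $J$, where both are block diagonal in the counts. They therefore commute. Using Eq.~(\ref{eq:faith}) and the invariance of $\ket{\tilde\Psi_\nu}$, we find for $\mu\ne\nu$ that
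\begin{equation}
\label{eq:zero}
\begin{aligned}
\bra{\Phi_\mu}\hat W_J\ket{\Phi_\nu}
&=\bra{\tilde\Psi_\mu}\hat E_\mu\hat E_\nu^J\ket{\tilde\Psi_\nu}\\
&=\bra{\tilde\Psi_\mu}\hat E_\nu^J\hat E_\mu\ket{\tilde\Psi_\nu}=0 .
\end{aligned}
\end{equation}

We compare this with the matrix elements between the physical states. We have
\begin{equation}
[\hat c_i,\hat W_J\hat c_j^\dagger\hat W_J]=\sum_{k\in J}v_{ki}^*v_{kj}\equiv R_{ij},
\end{equation}
and hence $\bra\Omega\hat c_i\hat c_l\hat W_J\hat c_j^\dagger\hat c_m^\dagger\ket\Omega=R_{ij}R_{lm}+R_{im}R_{lj}$. All of the signal reaches the front end, so the complementary set $J^c$ of front-end detectors has the matrix $I-R$. For $\hat D=\hat W_J-\hat W_{J^c}$, the terms quadratic in $R$ cancel. Thus $\bra{\Psi_\mu}\hat D\ket{\Psi_\nu}$ is the Bell-basis matrix of
\begin{equation}
\Delta=R^{(1)}\otimes I+I\otimes R^{(2)}-I\otimes I,
\end{equation}
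where $R^{(1)}$ and $R^{(2)}$ are the diagonal $2\times2$ blocks of $R$.

Write $\vec g_k^{\,*}\vec g_k^{\,\mathrm T}=w_k(I+\vec n_k\cdot\vec\sigma)/2$, with unit vectors $\vec n_k$ and $\sum_kw_k=2$. For a unit vector $\vec n$, choose $O=\vec n\cdot\vec\sigma\otimes I$ and $J=\{k:\vec n\cdot\vec n_k>0\}$. Then
\begin{equation}
\mathrm{Tr}(O\Delta)=2\sum_kw_k\max(\vec n\cdot\vec n_k,0).
\end{equation}
Each maximum averages to $1/4$ over $\vec n$, so some $\vec n$ gives $\mathrm{Tr}(O\Delta)\ge1$.

Let $\Psi$ and $\Phi$ be the linear maps that send Bell state $\mu$ to $\ket{\Psi_\mu}$ and $\ket{\Phi_\mu}$. They satisfy $\|\Psi\|_2=2$ and $\|\Phi\|_2\le2$. Since $(1-\hat E_\mu)^2\le1-\hat E_\mu$, we also have $\|\Psi-\Phi\|_2\le2\sqrt{1-p}$. In the Bell basis, $\Phi^\dagger\hat D\Phi$ is diagonal by Eq.~(\ref{eq:zero}), whereas the unitary $O$ has zero diagonal. As $\hat D$ has operator norm at most 2,
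\begin{equation}
\begin{aligned}
1&\le\big|\mathrm{Tr}\,O(\Psi^\dagger\hat D\Psi-\Phi^\dagger\hat D\Phi)\big|\\
&\le2(\|\Psi\|_2+\|\Phi\|_2)\|\Psi-\Phi\|_2\le16\sqrt{1-p}.
\end{aligned}
\end{equation}
This proves Eq.~(\ref{eq:lim2}). We have not optimized the constant. What matters is that it does not depend on the size of the analyzer. Together with Eq.~(\ref{eq:main1}), it shows that analyzers with a fixed front end can approach $p=1$ if and only if $\eta>1/2$.

\subsection{Auxiliary states from single-photon sources}
\label{ssec:source}

So far, as in Ref.~\cite{wein}, the auxiliary state has been an ideal entangled state followed by loss. We now show that no entangled source is needed. Let $\ket\chi$ be any $N$-photon state with at most one photon per mode. Then $\ket\chi$ followed by uniform transmission $\eta_a'$ can be heralded exactly, with $\eta_a'$ arbitrarily close to $\eta_a$. The preparation uses single-photon sources of efficiency $\eta_a$, passive optics, and PNRDs of any efficiency $\eta_d>0$.

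The method is photon subtraction \cite{karczewski}, combined with a polynomial factorization used by Aralov \emph{et al.} for photon addition \cite{aralov}. Heralding entangled states with independent loss from inefficient sources goes back to Varnava \emph{et al.} \cite{varnava08}, who obtained the sufficient condition $\eta_a\eta_d>2/3$ for quantum computation.

Pad $\ket\chi$ with empty modes so that it has $n>2N$ modes $\hat z_1,\dots,\hat z_n$. Write $\ket\chi=\sum_S\chi_S\ket S$, where $S$ is the set of occupied modes. The polynomial
\begin{equation}
\hat Q=\sum_S\chi_S\prod_{j\notin S}\hat z_j
\end{equation}
has degree $D=n-N$ and satisfies $\hat Q\ket1^{\otimes n}=\ket\chi$. Like every homogeneous polynomial, it is a sum of powers of linear forms, $\hat Q=\sum_{j=1}^w\hat\ell_j^D$. Add $H=D(w-1)$ modes with one photon each, and let $\hat h$ be the sum of their annihilation operators. Then
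\begin{equation}
\hat F=\prod_{j=1}^w(\hat h^D+\hat\ell_j^D)
\end{equation}
factorizes over $\mathbb C$ into $Dw$ linear forms.

Apply $\hat F$ to $\ket1^{\otimes(n+H)}$ and expand the product. The term $\hat h^{Dw}$ gives zero because $Dw>H$. Terms with two or more factors $\hat\ell_j^D$ give zero because $2D>n$. What remains is
\begin{equation}
\label{eq:sculpt}
\hat F\ket1^{\otimes(n+H)}=\hat h^H\hat Q\ket1^{\otimes(n+H)}=H!\ket\chi\ket0 .
\end{equation}

Rescale the linear factors so that their coefficient matrix has operator norm at most one. It is then a block of a unitary, which defines an interferometer with extra vacuum inputs. Tap a fraction $\tau$ of every source into this interferometer. We herald on one count in each of the $Dw$ outputs that correspond to the factors, and no count in any other output.

Each source photon is detected with probability $\kappa=\eta_a\eta_d\tau$, kept with probability $\eta_a(1-\tau)$, and otherwise lost. These fractions are the same for all modes, so we may split off the detected part first. The herald then applies an operator proportional to $(1-\kappa)^{\hat N/2}\hat F$, where $\hat N$ is the total photon number. By Eq.~(\ref{eq:sculpt}), it occurs with nonzero probability and leaves exactly $\ket\chi$. Dividing the remaining light into kept and lost parts gives the transmission
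\begin{equation}
\eta_a'=\frac{\eta_a(1-\tau)}{1-\eta_a\eta_d\tau},
\end{equation}
which tends to $\eta_a$ as $\tau\to0$.

To apply this to Eq.~(\ref{eq:aux}), we first design the analyzer for $\eta'=\eta_a'\eta_d$. The proof in section~\ref{sssec:fid} holds separately for each value of $|m|$. The success rate is an average over these values, so at least one of them does as well as the average. With either register, the corresponding component has a fixed photon number and at most one photon per mode. It can therefore be heralded as above, and the thresholds $1/3$ and $1/2$ are unchanged. The heralding probability is extremely small, and we claim no efficient preparation. It does not enter $p$, because the preparation can be repeated before the input arrives.

\section{Conclusions}
\label{sec:conc}

We have shown that the condition $\eta_a\eta_d>0.82$ is not a limit of linear optics. In the same loss model and at unit fidelity, feed-forward gives an advantage over the standard BSM whenever $\eta_a\eta_d>1/3$. Above $1/2$, the true-positive rate can approach $\eta_i^2\eta_d^2$, the largest value that the model allows. Auxiliary photons and feed-forward are both necessary for this when $\eta<1$, and the threshold $1/2$ is exact for analyzers with a fixed front end.

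The limiting results are statements of principle. Equation~(\ref{eq:params}) calls for many cells, the one-photon register has exponentially many modes, and dark counts restrict the useful size. The gated scheme with two single photons is much closer to existing experiments. With an ideal switch and delay, it already lowers the break-even point to $0.71$.

Three questions remain open. We have not shown that $1/3$ is the lowest possible break-even point. Nor have we excluded a near-complete measurement at $\eta\le1/2$ when the input light itself is routed adaptively. Finally, we do not know whether a static analyzer can break even below $\sqrt{2/3}$.

\end{document}
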